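\documentclass{amsart}

\usepackage{amsmath,amssymb,booktabs,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\msc}{\mathsf{c}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Leak}{\mathit{Leak}}

\title[Identifiability of directed-cycle models: a short proof]{Identifiability of directed-cycle \\ linear compartmental models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

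\begin{document}

\begin{abstract}
A linear compartmental model is generically locally identifiable if exact input-output data generically leave only finitely many possibilities for its parameters. Ahmed {\em et al.} proved that a directed-cycle model, with any number of inputs, outputs, and leaks, has this property exactly when it is leak-interlacing. We give a short, self-contained proof of their theorem. For leak-interlacing models, we solve for the parameters: the total outflow rate of one compartment determines the other outflow rates up to order, and a telescoping product then determines every edge parameter. For the remaining models, we rescale two edges or count coefficients. No entry of a Jacobian matrix is computed, and no earlier identifiability result is used.

\vspace{.1in}
\noindent
{\bf MSC Codes:} 93B30, 34A30, 34A55, 92C45

\vspace{.1in}
\noindent
{\bf Keywords:} Linear compartmental model, structural identifiability, directed cycle, leak-interlacing
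\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In pharmacokinetics, ecology, and cell biology, the movement of a substance is often described by a linear compartmental model. Such a model is a directed graph with unknown transfer rates on its edges. The substance is supplied at some vertices (the inputs), measured at some (the outputs), and lost at unknown rates from some (the leaks). The model is {\em identifiable} if exact measurements generically determine all of the rates, up to finitely many choices.

For a few families of graphs, identifiability can be read off from the positions of the inputs, outputs, and leaks. Bortner {\em et al.}~\cite{BGMSS} showed this for bidirected trees with one input and one output. For directed cycles, Gerberding, Obatake, and Shiu~\cite{GOS} proved that models with at most one leak are identifiable, and that certain models with more leaks are not. Ahmed {\em et al.}~\cite{Ahmed} then completed the classification:

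\begin{theorem*}[Theorem~\ref{thm:main}]
The generically locally identifiable directed-cycle models are exactly the leak-interlacing ones.
\end{theorem*}

\noindent
Roughly speaking, the leaks cut the cycle into segments, and a model is leak-interlacing if each segment contains an input or an output. One family of two-leak models must be excluded (Definitions~\ref{def:exceptional} and~\ref{def:interlacing}). Among other things, the theorem says where inputs and outputs should be added to make a cycle identifiable, a problem recently studied for general strongly connected graphs in~\cite{GGMS}.

The only earlier proof of the full theorem that we know is the one in~\cite{Ahmed}, which analyzes a Jacobian matrix case by case. Two questions suggest themselves:
\begin{enumerate}[label=({\bf Q\arabic*})]
\item Is there a single argument that covers all leak-interlacing models?
\item How can the parameters of such a model actually be found?
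\end{enumerate}

We answer ({\bf Q1}) by answering ({\bf Q2}). The data determine the characteristic polynomial
\[
\chi(s)~=~(s+a_1)(s+a_2)\cdots(s+a_n)-K~,
\]
where $a_q$ is the total outflow rate of compartment-$q$ and $K$ is the product of the edge parameters. So {\em one outflow rate is enough}: from $a_n$ we get $K=-\chi(-a_n)$, and then we get the other $a_q$ by factoring $\chi+K$. The number $-a_n$ is in turn a root of an explicit polynomial determined by the data. Finally, the interlacing condition leaves only one way to split each $a_q$ into an edge parameter and a leak parameter. As a by-product, at most $n!$ parameter vectors with nonzero edge parameters give the same input-output equations (Proposition~\ref{prop:interlacing}). Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}p{1.65in}p{2.75in}p{1.6in}@{}}
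\toprule
Models & Proof in~\cite{Ahmed} & Proof here\\
\midrule
Exceptional & Quoted from~\cite{GOS} & Count coefficients\\
Some segment has no input or output & A dependence among four Jacobian columns, checked on four types of coefficients (partly in~\cite{GOS}) & Rescale two edges\\
\midrule
At most one leak & Quoted from~\cite{GOS} & Solve for the parameters\\
Leak-interlacing, with two or more leaks & Reduction to ``minimally leak-interlacing'' models; a block-triangular Jacobian minor; a second minor for the ``exceptional family''; an algebraic-independence lemma proved with splitting fields & The same argument\\
\bottomrule
\end{tabular}
\medskip
\caption{The ingredients of the two proofs. The first two rows are covered by Proposition~\ref{prop:non-interlacing}, and the last two by Proposition~\ref{prop:interlacing}.}
\label{tab:comparison}
\end{table}

Several of our tools come from earlier work. The formula for the input-output equations of a cycle, and the count that handles the exceptional models, are due to Gerberding, Obatake, and Shiu~\cite[\S3]{GOS}. Meshkat and Sullivant~\cite{MS} used outflow rates as coordinates and studied the rescaling of compartments. They also showed, in effect, that $a_1,\dots,a_n$ and $K$ are identifiable when every compartment leaks and the only input and output share a compartment~\cite[Proposition~5.4]{MS}. The plan of first identifying products along paths and cycles, and then exploiting the compartments without leaks, follows Meshkat, Sullivant, and Eisenberg~\cite{MSE} and Bortner and Meshkat~\cite{BM}. Our contribution is an elementary way to carry out this plan for every placement of inputs, outputs, and leaks on a cycle. We prove everything that we use, apart from Cramer's rule and the constant rank theorem.

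Section~\ref{sec:background} fixes the definitions, Section~\ref{sec:cycle} contains the proof, and Section~\ref{sec:discussion} lists some further questions.

\section{Background}\label{sec:background}

We recall directed-cycle models (Section~\ref{sec:models}), their input-output equations (Section~\ref{sec:io}), and identifiability (Section~\ref{sec:ident}). The definitions are those of~\cite{Ahmed}, specialized to cycles.

\subsection{Linear compartmental models}\label{sec:models}

Throughout, $n\geq 3$, and the compartment labels $1,2,\dots,n$ are read modulo $n$.

\begin{definition}
A {\bf directed-cycle model} $\M=(G,\In,\Out,\Leak)$ consists of the cycle $G$ with edges $1\to2\to\cdots\to n\to1$, together with sets of {\bf input}, {\bf output}, and {\bf leak} compartments, where $\In$ and $\Out$ are nonempty. The model has an {\bf edge parameter} $k_q$ for each edge $q\to q+1$, and a {\bf leak parameter} $k_{0\ell}$ for each $\ell\in\Leak$.
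\end{definition}

The three sets may overlap. Our $k_q$ is written $k_{q+1,q}$ in~\cite{Ahmed}.

\begin{notation}
We set $k_{0q}:=0$ for $q\notin\Leak$, and we define
\[
a_q~:=~k_q+k_{0q}\qquad\text{and}\qquad K~:=~k_1k_2\cdots k_n~.
\]
We write $[i,j]:=\{i,i+1,\dots,j\}$ for the vertex set of the directed path from $i$ to $j$, and $\kappa(i,j):=k_ik_{i+1}\cdots k_{j-1}$ for the product of its edge parameters. In particular, $[i,i]=\{i\}$ and $\kappa(i,i)=1$. Finally, $U\subseteq\R^{n+|\Leak|}$ is the open set of parameter vectors with $K\neq0$.
\end{notation}

\begin{example}\label{ex:running}
The model in Figure~\ref{fig:running} has $\In=\{1\}$, $\Out=\{3\}$, and $\Leak=\{2,4\}$. Its outflow rates are $a_1=k_1$, $a_2=k_2+k_{02}$, $a_3=k_3$, and $a_4=k_4+k_{04}$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[comp/.style={circle,draw,very thick,minimum size=8mm},arr/.style={very thick,->}]
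\node[comp] (c1) at (0,0) {$1$};
\node[comp] (c2) at (2,0) {$2$};
\node[comp] (c3) at (2,-1.7) {$3$};
\node[comp] (c4) at (0,-1.7) {$4$};
\draw[arr] (c1) -- node[above] {$k_1$} (c2);
\draw[arr] (c2) -- node[right] {$k_2$} (c3);
\draw[arr] (c3) -- node[below] {$k_3$} (c4);
\draw[arr] (c4) -- node[left] {$k_4$} (c1);
\draw[arr] (-1.5,0) node[left] {input} -- (c1);
\draw[arr] (c2) -- node[above] {$k_{02}$} (3.5,0);
\draw[arr] (c4) -- node[below] {$k_{04}$} (-1.5,-1.7);
\draw (c3) -- (3.3,-1.7);
\draw (3.4,-1.7) circle (0.1);
\node[right] at (3.5,-1.7) {output};
\end{tikzpicture}
\caption{A directed-cycle model with two leaks.}
\label{fig:running}
\end{figure}

\subsection{ODEs and input-output equations}\label{sec:io}

The {\bf compartmental matrix} $A$ of $\M$ has entries $A_{q,q}=-a_q$ and $A_{q+1,q}=k_q$, and its other entries are zero. The model describes the system $x'=Ax+u$, in which $u_i=0$ for $i\notin\In$, and $y_j=x_j$ is observed for $j\in\Out$. Let
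\[
\chi(s)~:=~\det(sI-A)\qquad\text{and}\qquad N_{ij}(s)~:=~(-1)^{i+j}\det\left[(sI-A)^{i,j}\right]~,
\]
where the superscript indicates that row $i$ and column $j$ are deleted. The {\bf input-output equations} of $\M$, which come from Cramer's rule~\cite[Theorem~2]{MSE}, are
\[
\chi(d/dt)\,y_j~=~\sum_{i\in\In}N_{ij}(d/dt)\,u_i\qquad\text{for } j\in\Out~.
\]
The {\bf coefficient map} $\msc:\R^{n+|\Leak|}\to\R^m$ is the polynomial map that sends a parameter vector to the list of coefficients of $\chi$ and of all $N_{ij}$ with $i\in\In$ and $j\in\Out$.

\subsection{Identifiability}\label{sec:ident}

\begin{definition}\label{def:ident}
The model $\M$ is {\bf generically locally identifiable} if $\msc$ is injective near each parameter vector outside some set of measure zero. Otherwise, $\M$ is {\bf unidentifiable}.
\end{definition}

This is the definition used in~\cite{Ahmed}; see~\cite{OPT} for its agreement with identifiability from trajectories. We need only the following standard fact about it.

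\begin{lemma}[Fibers and identifiability]\label{lem:fibers}
Let $\M$ be a directed-cycle model.
\begin{enumerate}
\item If every fiber of $\msc|_U$ is finite, then $\M$ is generically locally identifiable.
\item If $\msc$ has fewer than $n+|\Leak|$ non-constant coordinates, then $\M$ is unidentifiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:=n+|\Leak|$, and let $\rho$ be the maximum rank of the derivative of $\msc$. This rank is attained on an open set $W$, whose complement lies in the zero set of a nonzero polynomial and so has measure zero. By the constant rank theorem, near each point of $W$ the map $\msc$ takes the form $(z_1,\dots,z_p)\mapsto(z_1,\dots,z_\rho,0,\dots,0)$ in suitable coordinates.

If $\rho=p$, then $\M$ is therefore generically locally identifiable. If $\rho<p$, then every open set that meets $W$ contains infinitely many points of a single fiber. In that case $\M$ is unidentifiable, and $\msc|_U$ has an infinite fiber. Hence the hypothesis of~(1) forces $\rho=p$, while the hypothesis of~(2) forces $\rho<p$.
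\end{proof}

\section{Identifiability of directed-cycle models}\label{sec:cycle}

In this section, we state and prove the classification. The statement requires two definitions from~\cite{Ahmed}.

\begin{definition}\label{def:exceptional}
A directed-cycle model is {\bf exceptional} if it has exactly two leaks and there is a compartment $i$ with $\In=\{i\}$, $\Out=\{i-1\}$, and $i-1\in\Leak$.
\end{definition}

\begin{definition}\label{def:interlacing}
Delete from $G$ the edge $\ell\to\ell+1$ for every $\ell\in\Leak$. We call the vertex sets of the resulting connected components {\bf segments}. A directed-cycle model is {\bf leak-interlacing} if it is not exceptional and every segment meets $\In\cup\Out$.
\end{definition}

\begin{remark}
If $|\Leak|\leq1$, the only segment is the whole vertex set, so the model is leak-interlacing. Otherwise there are $|\Leak|$ segments, namely the sets $[\ell+1,r]$, where $\ell$ is a leak and $r$ is the next leak along the cycle. Thus Definition~\ref{def:interlacing} is a restatement of~\cite[Definition~3.3]{Ahmed}.
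\end{remark}

\begin{theorem}[{Ahmed {\em et al.}~\cite[Theorem~3.6]{Ahmed}}]\label{thm:main}
Let $\M$ be a directed-cycle model, with any nonempty sets of inputs and outputs and any set of leaks. Then $\M$ is generically locally identifiable if and only if $\M$ is leak-interlacing.
\end{theorem}

We compute the coefficient map in Section~\ref{sec:coefficients}. The two implications of Theorem~\ref{thm:main} are then Propositions~\ref{prop:non-interlacing} and~\ref{prop:interlacing}.

\subsection{Coefficient maps of directed-cycle models}\label{sec:coefficients}

The following formulas appear in~\cite[\S3]{GOS}, expanded in elementary symmetric polynomials. We keep them factored, so that their roots are visible.

\begin{lemma}[Coefficient map]\label{lem:formulas}
For all compartments $i$ and $j$,
\begin{equation}\label{eq:formulas}
\chi(s)~=~\prod_{q=1}^n(s+a_q)-K\qquad\text{and}\qquad N_{ij}(s)~=~\kappa(i,j)\prod_{q\notin[i,j]}(s+a_q)~.
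\end{equation}
\end{lemma}

\begin{proof}
Only two permutations contribute to $\det(sI-A)$. The identity contributes $\prod_q(s+a_q)$, and the $n$-cycle contributes $(-1)^{n-1}\prod_q(-k_q)=-K$.

For the second formula, rotate the labels so that $i=1$, and let $v$ be the column vector with entries $v_j:=k_1\cdots k_{j-1}(s+a_{j+1})\cdots(s+a_n)$. The $q$-th entry of $(sI-A)v$ is $(s+a_q)v_q-k_{q-1}v_{q-1}$, which equals $\chi$ for $q=1$ and equals $0$ otherwise. Cramer's rule now gives $v_j=N_{1j}$.
\end{proof}

\subsection{Non-leak-interlacing models}\label{sec:non-interlacing}

The idea here is that the data see only the product of the two edge parameters at the ends of a segment that has no input or output.

\begin{proposition}[Non-leak-interlacing models]\label{prop:non-interlacing}
A directed-cycle model that is not leak-interlacing is unidentifiable.
\end{proposition}

\begin{proof}
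If the model is exceptional, then it has $n+2$ parameters. However, $\chi$ is monic of degree $n$ and $N_{i,i-1}=\kappa(i,i-1)$, so $\msc$ has at most $n+1$ non-constant coordinates. Hence Lemma~\ref{lem:fibers}(2) applies.

Otherwise, some segment $S=[\ell+1,r]$, where $\ell$ and $r$ are distinct leaks, contains no input or output. Given a point of $U$ and a number $\lambda\neq0$, replace $(k_\ell,k_r)$ by $(\lambda k_\ell,\lambda^{-1}k_r)$, and adjust $k_{0\ell}$ and $k_{0r}$ so that $a_\ell$ and $a_r$ stay the same. This preserves $K$ and every $a_q$. A path from an input $i$ to an output $j$ begins and ends outside $S$, so it uses the edge $\ell\to\ell+1$ into $S$ if and only if it uses the edge $r\to r+1$ out of $S$. Thus $\kappa(i,j)$ is preserved too, and by~\eqref{eq:formulas} so is the value of $\msc$. Letting $\lambda\to1$ shows that $\msc$ is not injective near any point of $U$.
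\end{proof}

\begin{remark}
Differentiating at $\lambda=1$ gives the dependence among Jacobian columns found in~\cite[\S3.2]{Ahmed}.
\end{remark}

\subsection{Leak-interlacing models}\label{sec:interlacing}

We first solve for the parameters in an example.

\begin{example}[Example~\ref{ex:running}, continued]
The model in Figure~\ref{fig:running} has segments $\{1,2\}$ and $\{3,4\}$, and it is leak-interlacing. From $N_{13}=k_1k_2(s+a_4)$, we read off $k_1k_2$ and $a_4$. Then $K=-\chi(-a_4)$, and factoring $\chi+K$ gives $a_1,a_2,a_3$ up to order. Once an order is chosen, we have $k_1=a_1$ and $k_3=a_3$. The products $k_1k_2$ and $K$ then give $k_2$ and $k_4$, and the leak parameters are $a_2-k_2$ and $a_4-k_4$.
\end{example}

\begin{proposition}[Leak-interlacing models]\label{prop:interlacing}
If $\M$ is a leak-interlacing directed-cycle model, then every fiber of $\msc|_U$ has at most $n!$ points. Consequently, $\M$ is generically locally identifiable.
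\end{proposition}

\begin{proof}
Fix a nonempty fiber $F$ of $\msc|_U$, and call a quantity {\em known} if it is constant on $F$. Thus $\chi$ is known, and so is $N_{ij}$ for each input $i$ and output $j$. By~\eqref{eq:formulas}, the nonzero number $\kappa(i,j)$ is the leading coefficient of $N_{ij}$, so it is known as well.

\smallskip
{\bf Step 1:} {\em After a rotation of the labels, $1\in\In$ and $-a_n$ is a root of a known nonzero polynomial of degree at most $n$.}

Suppose that some input $i$ and some output $j$ satisfy $j\neq i-1$. Rotate the labels so that $i=1$. Then $n\notin[1,j]$, so $-a_n$ is a root of $N_{1j}$.

If there is no such pair, then there is just one input and one output, and we may take $\In=\{1\}$ and $\Out=\{n\}$. Write $\kappa:=\kappa(1,n)$, so that $K=\kappa k_n$. Then $\chi(-a_n)=-K=\kappa\,(k_{0n}-a_n)$, so $-a_n$ is a root of the monic polynomial
\[
\chi(s)-\kappa\,(s+k_{0n})~.
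\]
It remains to see that $k_{0n}$ is known. If $n\notin\Leak$, then $k_{0n}=0$. Suppose that $n\in\Leak$. Every segment contains $1$ or $n$, so there are at most two leaks, and exactly two would make $\M$ exceptional. Hence $\Leak=\{n\}$, and~\eqref{eq:formulas} gives $\chi(0)=\kappa a_n-\kappa k_n$. So $k_{0n}=\chi(0)/\kappa$ is known.

\smallskip
{\bf Step 2:} {\em The vector $(a_1,\dots,a_n,K)$ takes at most $n!$ values on $F$.}

By Step~1, $a_n$ takes at most $n$ values. Each of them determines $K=-\chi(-a_n)$, hence the polynomial $\chi+K=\prod_q(s+a_q)$, and hence $a_1,\dots,a_{n-1}$ up to order.

\smallskip
{\bf Step 3:} {\em Two points of $F$ with the same vector $(a_1,\dots,a_n,K)$ are equal.}

Let $k_q$ and $k_q'$ be the edge parameters of the two points. The ratios $k_q'/k_q$ have product $1$, so there are nonzero numbers $d_1=1,d_2,\dots,d_n$ such that
\[
\frac{k_q'}{k_q}~=~\frac{d_{q+1}}{d_q}\qquad\text{for all } q \text{ modulo } n~.
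\]
Multiply these equations along the path from an input $i$ to an output $j$. Since $\kappa(i,j)$ is known, we get $d_j=d_i$. Taking $i=1$ shows that $d_j=1$ for every output $j$, and it follows that $d_i=1$ for every input $i$.

If $q\notin\Leak$, then $k_q'=a_q=k_q$, and so $d_{q+1}=d_q$. That is, $d$ is constant on each segment. Every segment contains an input or an output, so $d_q=1$ for all $q$. The two points therefore have the same edge parameters, and hence the same leak parameters $k_{0\ell}=a_\ell-k_\ell$.

\smallskip
Steps~2 and~3 give $|F|\leq n!$, and Lemma~\ref{lem:fibers}(1) finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Ahmed {\em et al.} also asked which individual parameters of an unidentifiable cycle can be recovered~\cite[\S6]{Ahmed}. With one configuration set aside, the same arguments give the answer.

\begin{corollary}[Individual parameters]\label{cor:individual}
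Let $\M$ be a directed-cycle model that is not of the form $\In=\{i\}$, $\Out=\{i-1\}$, $i-1\in\Leak$. Let $F$ be a nonempty fiber of $\msc|_U$.
\begin{enumerate}
\item If $q\notin\Leak$, then $k_q$ takes finitely many values on $F$.
\item Let $\ell\in\Leak$. If the segments containing $\ell$ and $\ell+1$ both meet $\In\cup\Out$, then $k_\ell$ and $k_{0\ell}$ take finitely many values on $F$. Otherwise, both take infinitely many values on $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Steps~1 and~2 above use the interlacing hypothesis only in the excluded configuration. So $(a_1,\dots,a_n,K)$ takes finitely many values on $F$, which gives~(1). Step~3 still shows that $d=1$ on each segment that meets $\In\cup\Out$. If both segments in~(2) do so, then $k_\ell'=k_\ell$, and thus $(a_1,\dots,a_n,K)$ determines $k_\ell$ and $k_{0\ell}$ on $F$. If one of them does not, then rescaling at the ends of that segment, as in the proof of Proposition~\ref{prop:non-interlacing}, gives infinitely many values of both parameters.
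\end{proof}

\section{Discussion}\label{sec:discussion}

The proof shows that the two clauses in the definition of leak-interlacing play different roles. The exceptional models are excluded so that one outflow rate can be found (Step~1). The condition on segments rules out any rescaling of the compartments (Step~3).

We mention three further questions. First, the bound $n!$ is not always attained: in the first case of Step~1, the number of choices for $a_n$ is at most $\deg N_{1j}=n-j$. What is the exact size of a generic complex fiber? See~\cite{HK} for related work on identifiability degrees. Second, Corollary~\ref{cor:individual} does not treat the models whose only output is a leak located just before their only input. Which of their parameters, if any, are identifiable? Finally, the rescaling in Step~3 makes sense on any graph, whereas Step~2 relies on the fact that $\chi$ differs from $\prod_q(s+a_q)$ by a constant. Is there a substitute for Step~2 on graphs with a small number of cycles?

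\end{document}
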